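\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{mthm}[dfn]{Main Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Polygons and sections of Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
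\noindent
The vector valued side lengths of polygons in a symmetric space or a thick Euclidean building obey generalized triangle inequalities which depend only on the Weyl group. We determine all orthogonal projections which preserve these inequalities. Their images are the subspaces closed under taking dominant representatives. Such a subspace carries a reflection group of its own, not necessarily crystallographic, and the polygon cone of this group is both the slice and the projection of the ambient cone.

It follows that the polygon cone of a thick building of dihedral type $I_2(m)$ is a linear retract of Horn's cone for Hermitian $m\times m$ matrices. The groups $H_3$ and $H_4$, which have no thick buildings, govern in the same way a slice and a projection of the cones of types $D_6$ and $E_8$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a finite reflection group acting on a Euclidean vector space $V$ without nonzero fixed vectors, and let $\De$ be a closed chamber. For $y\in V$ we write $y^+$ for the point of $Wy$ in $\De$. In a Euclidean building or noncompact symmetric space $X$ with spherical Weyl group $W$, oriented segments have lengths in $\De$. The side lengths of $n$-gons form a cone $\cP_n(X)\subset\De^n$. Kapovich, Leeb and Millson \cite{KLM1,KLM2} proved that this cone is the same for all symmetric spaces and thick buildings with a given $W$.

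Here we compare these cones for \emph{different} reflection groups. We use a cone $\cP_n(W)\subset\De^n$ which is defined for every $W$ by means of folded polygons in $V$, see Definition \ref{def:fold}. Throughout, $n\geq3$.

Call a nonzero subspace $U\subset V$ a \emph{section} if
\[ y^+\in U\quad\text{for all }y\in U. \]
The elements of $W$ which preserve a section induce on it a reflection group $W_U$ with chamber $\De_U=\De\cap U$ (Lemma \ref{lem:section}). A section may be irrational, and $W_U$ need not be crystallographic even if $W$ is.

\begin{mthm}\label{main}
Let $U\subset V$ be a nonzero subspace, and let $\pi:V\to U$ be the orthogonal projection, applied to tuples componentwise.

(i) $\pi$ maps $\cP_n(W)$ into itself if and only if $U$ is a section.

(ii) If $U$ is a section, then
\[ \cP_n(W_U)=\cP_n(W)\cap U^n=\pi\bigl(\cP_n(W)\bigr). \]
\end{mthm}

The next result ties the Main Theorem to buildings. For Weyl groups it follows already from \cite{KM}. By Tits' classification, the two cases listed cover all irreducible thick buildings.

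\begin{thm}\label{thm:building}
If $X$ is a thick Euclidean building whose spherical Weyl group $W$ is crystallographic or dihedral, then $\cP_n(X)=\cP_n(W)$.
\end{thm}

The dihedral groups which belong to no symmetric space are the case that the description by Schubert calculus quoted in \cite{KLM2} leaves out. They turn out to be governed by the classical eigenvalue problem. Let $\mathrm{Horn}_n(m)$ be the cone of decreasingly ordered spectra of $n$-tuples of traceless Hermitian $m\times m$ matrices with sum zero. Let $U_m$ be the plane of those $x\in\R^m$ with $\sum x_k=0$ for which
\[ \frac{x_k-x_{k+1}}{\sin(k\pi/m)},\qquad 1\leq k<m, \]
depends only on the parity of $k$.

\begin{thm}\label{thm:horn}
Let $X$ be a thick Euclidean building of type $I_2(m)$, $m\geq3$. Identify its Weyl chamber isometrically with the cone of decreasing vectors in $U_m$. Then $\cP_n(X)$ equals $\mathrm{Horn}_n(m)\cap U_m^n$, and it also equals the orthogonal projection of $\mathrm{Horn}_n(m)$ to $U_m^n$.
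\end{thm}

The two remaining non-crystallographic groups acquire a geometric meaning as well.

\begin{thm}\label{thm:H}
The cones $\cP_n(H_3)$ and $\cP_n(H_4)$ are at the same time linear slices and orthogonal projections of the polygon cones of the symmetric spaces of types $D_6$ and $E_8$, respectively.
\end{thm}

Several instances of part (ii) of the Main Theorem are known, all of them coming from Lie subgroups. The slice statement for the split Cartan subspace of a real form is due to O'Shea and Sjamaar \cite{OS}, see also \cite{KLM1}. For the fixed space of a diagram automorphism it was proved by Belkale and Kumar \cite{BK} in type $A$, and by Braley and Lee in the other types, see the survey \cite{Ku}. Schuster \cite{Sc} obtained slice and projection theorems for further subgroups. In dihedral type, Berenstein and Kapovich \cite{BeK} and Ramos-Cuevas \cite{RC} described $\cP_n(X)$ by finitely many linear inequalities. In general the sections in Theorems \ref{thm:horn} and \ref{thm:H} correspond to no Lie subgroup, so that there are no flag manifolds for $W_U$ to compare with those for $W$.

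Folded paths go back to Littelmann \cite{Li} and to Kapovich and Millson \cite{KM}. We do not confine them to a chamber, as in the ``schedules'' of \cite{O}. A closely related path model for all finite Coxeter groups is due to Biane, Bougerol and O'Connell \cite{BBO}.

A folded polygon for $W_U$ is easily seen to be one for $W$. The work lies in the other direction. Given side lengths for which no folded path in $U$ closes up, we take a path which comes as close to closing as possible. Minimality forces an exact count of its wall crossings, separately on each orbit of roots. This count therefore passes to the ambient root system, where it says that a certain Schubert problem is solvable for general flags. The resulting triangle inequality for $W$ involves only the projections to $U$. The use of a nearest point is borrowed from Kirwan's stratification \cite{Ki}.

All our results concern real side lengths. They do not settle the integral refinement of the polygon problem, the saturation question of \cite{KM} for simply laced groups, which is answered in type $A$ in \cite{KT} and in type $D$ in \cite{O}.

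\section{Preliminaries}

\subsection{Sections}\label{sec:sections}

By a \emph{root} of $W$ we mean a unit normal vector $\be$ of a wall. The corresponding reflection is $s_\be$. We use Steinberg's theorem that the pointwise stabilizer of a subset of $V$ is generated by the reflections it contains.

\begin{lem}\label{lem:section}
Let $U$ be a section. Then $W_U$ is a reflection group without nonzero fixed vectors, and $\De_U$ is a chamber for it. Its walls are the intersections of $U$ with those walls of $W$ which do not contain $U$.
\end{lem}

\begin{proof}
These intersections cut $U$ into closed cones of full dimension, which we call cells. A cell lies in a chamber of $W$, so some $w\in W$ maps it into $\De$, and hence into $\De\cap U$. It follows that $w$ preserves $U$ and that $\De_U$ is itself a cell. Thus $W_U$ is transitive on cells.

Every $W_U$-orbit meets a cell only once. Therefore the action on cells is simply transitive. Moreover the element carrying a cell to an adjacent one fixes their common face pointwise, so it is the reflection in that face. These reflections generate $W_U$. Finally, $\De_U$ contains no line, so there are no nonzero fixed vectors.
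\end{proof}

Note that a section of $(U,W_U)$ is a section of $(V,W)$. The fixed space of a diagram automorphism is obviously a section. The following irrational examples are classical, see \cite{Lu,Mu}.

\begin{ex}\label{ex:blocks}
Partition the simple roots into blocks $B_j$ of mutually orthogonal roots, choose numbers $c_\al>0$, and put $a_j=\sum_{\al\in B_j}c_\al\al$. Suppose that for all $j,k$ the number $\ip{\al}{a_k}/c_\al$ is independent of $\al\in B_j$. Let $U$ be the span of the $a_j$.

On $U$, each $\al\in B_j$ is a positive multiple of $a_j$ as a linear form, and $\prod_{\al\in B_j}s_\al$ acts as the reflection along $a_j$. Hence $\De\cap U$ is a simplicial cone, and the reflections in its faces are induced by $W$. Its translates under these reflections cover $U$, so $U$ is a section.

(a) In type $A_{m-1}$ take the simple roots of odd and of even index as the two blocks, with $c_k=\sin(k\pi/m)$. The hypothesis follows from $c_{k-1}+c_{k+1}=2\cos(\pi/m)\,c_k$. One obtains the Coxeter plane $U_m$, and $W_U=I_2(m)$.

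(b) In type $E_8$, with Bourbaki's numbering, take the blocks $(8,1)$, $(7,3)$, $(6,4)$, $(2,5)$. In each block give the first root the coefficient $1$ and the second the coefficient $\tau=(1+\sqrt5)/2$. The hypothesis follows from $\tau^2=\tau+1$, and $W_U=H_4$. Leaving out the first block exhibits $H_3$ on a section of $D_6$.
\end{ex}

By the classification of finite reflection groups, every $(V,W)$ therefore arises on a section of a Weyl group.

\subsection{Bruhat intervals}\label{sec:bruhat}

Let $p\in V$. A \emph{fold at $p$} is a replacement $\eta\mapsto s_\be\eta$, where $\be$ is a root with
\[ \ip{\be}{p}\geq0\geq\ip{\be}{\eta}. \]
The fold is \emph{strict} if both inequalities are strict.

Suppose that $p$ and $\la$ are regular. Then the folds at $p$ generate a partial order on $W\la$, along which $\ip{p}{\cdot}$ strictly increases. It is the Bruhat order, with minimum in the chamber of $-p$.

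Caselli, D'Adderio and Marietti \cite{CDM} proved that every Bruhat interval in a finite Coxeter group is a Coxeter matroid. This means that for each chamber the interval has a greatest element with respect to the order defined by that chamber. This element maximizes all linear forms from the chamber. So the normal fan of the convex hull of the interval is a coarsening of the Coxeter fan, and we obtain:

\begin{lem}\label{lem:matroid}
All edges of the convex hull of a Bruhat interval in $W\la$ are parallel to roots.
\end{lem}

\subsection{Symmetric spaces and buildings}\label{sec:lie}

Let $K$ be a compact connected semisimple Lie group with complexification $G$. Regard its Weyl group $W$ as acting on a Cartan subspace $V\subset i\mathfrak k$. Put
\[ \cL_n=\Bigl\{\la\in\De^n:\ \sum A_i=0\text{ for some }A_i\in\Ad(K)\la_i\Bigr\}. \]

\begin{thm}[{\cite{KLM1,KLM2}}]\label{thm:klm}
The set $\cL_n$ is a convex polyhedral cone. It equals $\cP_n(X)$ for every noncompact symmetric space and every thick Euclidean building $X$ with spherical Weyl group $W$.
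\end{thm}

A nonzero $A\in i\mathfrak k$ is a tangent vector of $G/K$ and determines an ideal point $\xi(A)$. The stabilizer of $\xi(A)$ is the parabolic subgroup $P(A)$ whose Lie algebra $\mathfrak p(A)$ is the sum of the eigenspaces of $\ad A$ with eigenvalue $\geq0$. Angles at a point are bounded by Tits angles, so
\begin{equation}\label{eq:angle}
\ip{A}{B}\geq|A|\,|B|\cos\angle_{Tits}(\xi(A),\xi(B)).
\end{equation}

From the work on dihedral buildings we need only the following.

\begin{thm}[{\cite{BeK,RC}}]\label{thm:rank2}
For a thick Euclidean building $X$ of rank two, $\cP_n(X)$ is a closed convex cone.
\end{thm}

\section{Transfer of folded polygons}

\subsection{Folded paths}

\begin{dfn}\label{def:fold}
A \emph{folded path} with side lengths $\la\in\De^n$ is a continuous piecewise linear map $x:[0,n]\to V$ with $x(0)=0$ and the following properties.
\begin{itemize}
\item On the $i$-th \emph{side} $[i-1,i]$ the velocity lies in $W\la_i$.
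\item The first and the last side are straight.
\item At each \emph{break} $t\notin\mathbb Z$ the outgoing velocity arises from the incoming one by a sequence of folds at $x(t)$.
\end{itemize}
It is a \emph{folded polygon} if $x(n)=0$. The set of side lengths of folded polygons is $\cP_n(W)$.
\end{dfn}

Folds which are not strict can be removed. If $\ip{\be}{\eta}=0$, the fold does nothing. If $\ip{\be}{x(t)}=0$, we delete it and apply $s_\be$ to everything that follows. This changes $x(n)$ only within its orbit.

\begin{lem}\label{lem:delta}
The minimum $\delta(\la)$ of $|x(n)|$ over all folded paths with side lengths $\la$ exists. The function $\delta$ is semialgebraic and lower semicontinuous, and its zero set is $\cP_n(W)$.
\end{lem}

\begin{proof}
It suffices to bound the number of strict folds on a side. Indeed, there are then finitely many sequences of reflections to consider, and each imposes closed polynomial conditions on $\la$ and on the fold times.

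Consider the integer $\sum_\be\sgn\ip{\be}{x}\sgn\ip{\be}{\eta}$, where $\eta$ is the velocity. It does not decrease along a straight piece. At a strict fold by $\al$, pair each root $\be$ such that $\ip{\be}{\al}>0$ with $\be'=s_\al\be$. Before the fold we have
\begin{equation}\label{eq:pair}
\ip{\be}{x}>\ip{\be'}{x},\qquad\ip{\be}{\eta}<\ip{\be'}{\eta},
\end{equation}
and the fold interchanges the last two numbers. So no pair contributes less than before, and the pair $\pm\al$ contributes more.
\end{proof}

\subsection{From a section to the ambient space}

\begin{lem}\label{lem:lift}
Let $U$ be a section. Every fold for $W_U$ in a wall $H\subset U$ is a sequence of folds for $W$, at the same point, in walls containing $H$. In particular $\cP_n(W_U)\subset\cP_n(W)$.
\end{lem}

\begin{proof}
Let the fold be $\eta\mapsto s_\be\eta$ at $p$, with $\be,\eta,p\in U$. Let $W_H\subset W$ be the pointwise stabilizer of $H$. An element of $W$ inducing $s_\be$ lies in $W_H$, so $s_\be\eta\in W_H\eta$.

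As linear forms on $U$, the roots of $W_H$ are multiples of $\be$, possibly zero. Choose a system of positive roots for $W_H$ which are nonnegative on $\be$. Then $p$ and $s_\be\eta$ are both dominant for it. We can move $\eta$ to its dominant representative $s_\be\eta$ by reflecting repeatedly in a simple root which is negative on the current vector. Each step is a fold at $p$.
\end{proof}

\subsection{Unfolding and folding}

The next two lemmas are versions, for real side lengths, of results in \cite{KM}. We include the short proofs. In the first one, $W$ is the Weyl group of $K$, and $K_\ga$, $W_\ga$ denote the stabilizers of $\ga\in V$.

\begin{lem}\label{lem:unfold}
Let $x$ be a folded path with endpoint $x(n)=\ga$, all of whose fold roots are orthogonal to $\ga$. Let $\eta_i$ be a velocity occurring on its $i$-th side. Then there are $A_i\in\Ad(K_\ga)\eta_i$ with $\sum A_i=\ga$. In particular $\cP_n(W)\subset\cL_n$.
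\end{lem}

\begin{proof}
The folds do not affect the component of the velocity in the fixed space of $W_\ga$, so these components of the $\eta_i$ add up to $\ga$. The orthogonal component of $x$ is a folded polygon for $W_\ga$. Passing to the semisimple part of $K_\ga$, we are reduced to the case $\ga=0$.

Make all folds strict. Perturb the side lengths and the fold times so that they are rational and no two folds are simultaneous. We get a folded path with side lengths $\la'$ near $\la$ and endpoint $y$ near $0$. Since $\cL_{n+1}$ is closed, it suffices to show that $(\la',(-y)^+)\in\cL_{n+1}$. For this we may dilate, and so assume that all folds take place on walls of the standard apartment of the Bruhat--Tits building $X$ of $G(\C((t)))$.

We lift the path to $X$ piece by piece. The current piece will always lie in an apartment $\mathcal A$ through the base point $o$, with a chart in which $o$ is the origin and the piece is given by $x$. At the start of a side we simply continue in $\mathcal A$.

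At a fold by $\be$, the wall through the fold point divides $\mathcal A$ into a half $\mathcal A^-$ containing $o$ and a half $\mathcal A^+$ containing the incoming piece. Choose a third half-apartment $\mathcal B$ on this wall such that both $\mathcal A^\pm\cup\mathcal B$ are apartments. Continue the side as a straight line in $\mathcal A^+\cup\mathcal B$. The new piece lies in $\mathcal A^-\cup\mathcal B$, and in the chart extending that of $\mathcal A^-$ its velocity is the reflected one.

The lifted sides are geodesic segments of lengths $\la'_i$. Joining the last point to $o$ gives an $(n+1)$-gon, and Theorem \ref{thm:klm} applies.
\end{proof}

\begin{lem}\label{lem:fold}
For every Euclidean building $X$ with spherical Weyl group $W$ we have $\cP_n(X)\subset\cP_n(W)$.
\end{lem}

\begin{proof}
Let $c:[0,n]\to X$ be a polygon with $c(0)=c(n)=o$, and let $x(t)\in\De$ be the $\De$-length of the segment from $o$ to $c(t)$. Each side is a finite union of segments which lie in apartments through $o$ \cite[Corollary 4.6.8]{KL}. So $x$ is piecewise linear with the right velocities, and its first and last sides are straight.

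Consider a break $t$. In the spherical building of directions at $c(t)$, modelled on $W$, choose a chamber $C$ containing the direction to $o$ (any chamber if $c(t)=o$). Let $\rho$ be the retraction centered at $C$ onto an apartment, and identify $C$ with $-\De$. If $\zeta_-,\zeta_+$ are the backward and forward directions of $c$, then the incoming and outgoing velocities of $x$ point in the directions $-\rho(\zeta_-)$ and $\rho(\zeta_+)$, up to the stabilizer of $x(t)$. Reflections in this stabilizer are always folds at $x(t)$.

Choose opposite chambers $D_\pm\ni\zeta_\pm$, and let $u_\pm\in W$ be their Weyl distances from $C$. Following a minimal gallery from $C$ to $D_-$, we see that the Weyl distance $w_0$ from $D_-$ to $D_+$ equals $u^{-1}u_+$ for some $u\leq u_-$. Hence $u_+\geq u_-w_0$. Thus $\rho(D_+)$ arises from $-\rho(D_-)$ by a sequence of reflections, each moving away from $-\De$. On the directions these are folds at $x(t)\in\De$.
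\end{proof}

\section{Shortest paths and configurations at infinity}

We first study the paths which realize $\delta(\la)>0$. In section \ref{sec:ineq} we turn them into linear inequalities for the ambient group, and in section \ref{sec:proofs} we deduce the theorems of the introduction.

\subsection{Counting the wall crossings of a shortest path}

In this section $(V,W)$ is an arbitrary finite reflection group.

\begin{prop}\label{prop:count}
The set $\{\delta>0\}\subset\De^n$ has a dense subset of tuples $\la$ of regular vectors with the following property. There is a folded path with side lengths $\la$, whose endpoint $\ga$ has norm $\delta(\la)$, such that:

(i) All fold roots are orthogonal to $\ga$.

(ii) Let $\Psi$ be the set of roots which are positive on $\ga$, and let $\eta_i$ be a velocity on the $i$-th side. Then for every $W$-orbit $O$ of roots,
\begin{equation}\label{eq:count}
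\sum_{i=1}^n\#\{\be\in\Psi\cap O:\ip{\be}{\eta_i}>0\}=\#(\Psi\cap O).
\end{equation}
\end{prop}

\begin{proof}
Call a folded path \emph{minimal} if it realizes $\delta$. We shall repeatedly use that the endpoint $\ga$ of a minimal path cannot be moved by a small vector $\eps v$ with $\ip{v}{\ga}<0$.

\medskip\noindent\emph{Step 1: General position.}
Take an open ball of regular tuples on which $\delta>0$. The \emph{type} of a path with strict folds consists of the Weyl group elements giving its velocities and of the sequences of folds at its breaks. There are finitely many types, and the tuples admitting a minimal path of a given type form a semialgebraic set. So one type occurs for all $\la$ in a nonempty open subset $\Omega$ of the ball.

For a path of this type let $J_k$ be the jumps of the velocity at the breaks, let $\eta_i$ be the final velocity on the $i$-th side, and let $t_k\in(0,1)$ be the time of the $k$-th break, measured from the start of its side. Then
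\[ x(n)=\sum_i\eta_i-\sum_kt_kJ_k. \]
Since the folds are strict, the $t_k$ can be varied freely. Thus the endpoint of a minimal path is orthogonal to all $J_k$. It follows that on $\Omega$ the function $\delta$ is the distance of $\sum\eta_i$ from the span of the $J_k$.

Now take a minimal path of this type and replace $\eta_1,\eta_n$ by $\eta_1+v,\eta_n-v$, with $v$ small. The side lengths stay in $\Omega$, and $\sum\eta_i$, the $J_k$ and the endpoint do not change. So the new path is again minimal. The part $x|_{[1,n-1]}$ has been translated by $v$. We choose $v$ so that $x(1),\dots,x(n-1)$ and all break points are regular.

We show that this path has the required properties. Note that the fold conditions at a regular point persist when the point is moved slightly.

\medskip\noindent\emph{Step 2: The folds.}
Put $f=\ip{\ga}{\cdot}$. Consider a break at a point $p$, with incoming and outgoing velocities $\eta_-,\eta_+$. By Step 1, $f(\eta_-)=f(\eta_+)$.

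If $\eta$ lies in the Bruhat interval $[\eta_-,\eta_+]$, we may use the velocity $\eta$ in place of $\eta_-$ during a short time $\eps$ before the break. This moves the endpoint by $\eps(\eta-\eta_-)$. Hence
\begin{equation}\label{eq:min}
f(\eta)\geq f(\eta_-)\quad\text{for all }\eta\in[\eta_-,\eta_+].
\end{equation}
So $\eta_-$ and $\eta_+$ are vertices of the face of $\conv[\eta_-,\eta_+]$ on which $f$ is minimal. The linear form $\ip{p}{\cdot}$ has its unique maximum on this face at $\eta_+$. Therefore the face contains an edge path from $\eta_-$ to $\eta_+$ along which $\ip{p}{\cdot}$ increases.

By Lemma \ref{lem:matroid} each edge is parallel to a root. Its ends have equal norms, so it is a fold at $p$, and its root is orthogonal to $\ga$. From now on we use these sequences of folds. This proves (i). In particular every fold permutes $\Psi\cap O$, and the summands in (\ref{eq:count}) do not depend on the choice of the $\eta_i$.

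\medskip\noindent\emph{Step 3: Four configurations which do not occur.}
For $\be\in\Psi$ call $\ip{\be}{x(t)}$ the \emph{level} of $\be$, and call its pairing with the velocity the \emph{slope} of $\be$. We claim that on the sides $2,\dots,n-1$ none of the following happens.
\begin{itemize}
\item[(a)] The level of some $\be\in\Psi$ passes from positive to negative.
\item[(b)] At the start of a side, some $\be\in\Psi$ has positive level and positive slope.
\item[(c)] At the end of a side, some $\be\in\Psi$ has negative level and positive slope.
\item[(d)] Just before a fold by $\al$, some $\be\in\Psi$ has positive level and negative slope, while $s_\al\be$ has negative level and positive slope.
\end{itemize}

In case (a) the passage takes place inside a straight piece, by Step 1. Fold by $\be$ when the level equals a small $\eps>0$, and apply the affine reflection $y\mapsto s_\be(y-2\eps\be)$ to the rest of the path. The result is a folded path whose endpoint has norm $|\ga-2\eps\be|<|\ga|$.

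In case (b), if $\eta$ is the initial velocity, start the side with $s_\be\eta$ and fold by $\be$ after a short time. In case (c), fold by $-\be$ shortly before the end of the side. Both changes move the endpoint by a small negative multiple of $\be$, contradicting minimality.

In case (d) let the fold be $\eta\mapsto s_\al\eta$ at $p$, and let $D$ be the dihedral group generated by $s_\al$ and $s_\be$. The orbit $D\eta$ is the vertex set of a convex plane polygon. Define the \emph{height} of a vertex as the number of roots of $D$ which are positive both on it and on $p$. Adjacent vertices differ in height by one. By the Bruhat order of a dihedral group, any vertex can be taken to any vertex of greater height by folds at $p$.

Use the pairing (\ref{eq:pair}) to compare the heights of $\eta$ and $s_\al\eta$. No pair of roots lowers the height, and the pairs $\pm\al$ and $\{\be,s_\al\be\}$ both raise it. So there is a height strictly between the two. Each of the two arcs of the polygon from $\eta$ to $s_\al\eta$ contains a vertex of this height. These two vertices belong to $[\eta,s_\al\eta]\subset[\eta_-,\eta_+]$, and they lie strictly on opposite sides of the chord from $\eta$ to $s_\al\eta$.

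The function $f$ is constant on the chord, with value $f(\eta_-)$. It is not constant on the plane of the polygon, because $f(\be)>0$. Hence one of the two vertices violates (\ref{eq:min}). This proves the claim.

\medskip\noindent\emph{Step 4: The count.}
We only consider roots in $\Psi\cap O$. Let $p_i$ be the $i$-th summand in (\ref{eq:count}), and let $N(t)$ be the number of roots with positive level at time $t$.

Fix $i$ with $2\leq i\leq n-1$, and follow along the $i$-th side the number $q$ of roots with negative level and positive slope. By (b) it starts at $p_i$, and by (c) it ends at $0$. A fold interchanges the slopes within each pair (\ref{eq:pair}). This could change $q$ only in the situation (d). On a straight piece, by (a), $q$ changes only when a level passes from negative to positive, and each such passage lowers $q$ by one and raises $N$ by one. Hence
\[ N(i)-N(i-1)=p_i. \]

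The first side is straight, so $N(1)=p_1$. If some root $\be$ had the same sign on $x(n-1)$ and on $\eta_n$, then replacing $\eta_n$ by $s_\be\eta_n$ would shorten $x(n)$. So $N(n-1)=\#(\Psi\cap O)-p_n$. Adding these equations gives (\ref{eq:count}).
\end{proof}

\subsection{From shortest paths to inequalities}\label{sec:ineq}

Now let $W$ be the Weyl group of $K$, as in section \ref{sec:lie}, and let $U\subset V$ be a section. We write $\delta_U$ for the function of Lemma \ref{lem:delta} for $(U,W_U)$.

\begin{prop}\label{prop:ineq}
Let $\la\in\De_U^n$ belong to the dense set which Proposition \ref{prop:count} provides for $W_U$. Then there are $y_1,\dots,y_n\in U$ of norm $\delta_U(\la)$ such that
\[ \sum_i\ip{y_i}{\la_i}=\delta_U(\la)^2\qquad\text{and}\qquad\sum_i\ip{y_i}{\mu_i}\leq0\quad\text{for all }\mu\in\cL_n. \]
\end{prop}

\begin{proof}
Take the path of Proposition \ref{prop:count}, with endpoint $\ga\in U$ and velocities $\eta_i=w_i\la_i$, where the $w_i\in W$ preserve $U$. Put $y_i=w_i^{-1}\ga$. The folds do not change the pairing of the velocity with $\ga$, so
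\[ \sum\ip{y_i}{\la_i}=\sum\ip{\ga}{\eta_i}=|\ga|^2. \]

By Lemma \ref{lem:lift} the path is a folded path for $W$, again with all fold roots orthogonal to $\ga$. Lemma \ref{lem:unfold} gives $A_i\in\Ad(K_\ga)\eta_i$ with $\sum A_i=\ga$. Let $\mathfrak u\subset\mathfrak g$ be the sum of the eigenspaces of $\ad\ga$ with negative eigenvalue. We claim that the natural map
\begin{equation}\label{eq:tangent}
\mathfrak u\longrightarrow\bigoplus_{i=1}^n\mathfrak u/(\mathfrak u\cap\mathfrak p(A_i))
\end{equation}
is bijective.

Let $Y$ be in the kernel. For the $K$-invariant Hermitian form on $\mathfrak g$ we have $\ip{[A_i,Y]}{Y}\geq0$ for all $i$. Summing gives $\ip{[\ga,Y]}{Y}\geq0$, and so $Y=0$.

Next we compare dimensions. The dimension of $\mathfrak u$ is the number of roots of $W$ which are positive on $\ga$. That of the $i$-th summand is the number of roots which are positive on both $\ga$ and $\eta_i$. By Lemma \ref{lem:section}, a root of $W$ which is positive on $\ga$ restricts on $U$ to a positive multiple of a root $\be\in\Psi$ of $W_U$. The number of roots of $W$ lying over $\be$ depends only on the $W_U$-orbit of $\be$, because $W_U$ is induced by $W$. Weighting the equations (\ref{eq:count}) with these numbers, we find that the two sides of (\ref{eq:tangent}) have equal dimension. This proves the claim.

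Since $A_i$ commutes with $\ga$, the $i$-th summand is $\mathfrak g/(\mathfrak p(\ga)+\mathfrak p(A_i))$. So the morphism
\[ G\times P(\ga)^n\longrightarrow\prod_iG/P(A_i),\qquad(g,q_1,\dots,q_n)\longmapsto\bigl(gq_i\,\xi(A_i)\bigr)_i, \]
has surjective differential at the identity, and its image is dense. For a chamber $C$ of the Tits building and $\mu\in\De$, let $B(C,\mu)\in\Ad(K)\mu$ be the vector of type $\mu$ pointing into $C$. It depends continuously on $C$ in the flag manifold. We have shown that for a dense set of tuples $(C_i)$ of chambers there is a $\Gamma\in\Ad(K)\ga$ such that, for every $i$, the pair
\[ \bigl(\xi(\Gamma),\xi(B(C_i,\la_i))\bigr)\quad\text{is $G$-conjugate to}\quad\bigl(\xi(y_i),\xi(\la_i)\bigr). \]

Take an apartment containing $\xi(\Gamma)$ and $C_i$, with a chart in which $C_i=\De$. Then $\Gamma$ is represented by a vector in $W_{\la_i}y_i$. As $\la_i$ is interior to $\De_U$, every wall through $\la_i$ contains $U$. Hence $W_{\la_i}$ fixes $y_i$, and the vector is $y_i$ itself. By (\ref{eq:angle}), for all $\mu\in\De^n$,
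\[ \sum_i\ip{y_i}{\mu_i}\leq\sum_i\ip{\Gamma}{B(C_i,\mu_i)}\leq|\ga|\cdot\Bigl|\sum_iB(C_i,\mu_i)\Bigr|. \]
By continuity the inequality between the outer terms holds for every tuple of chambers. If $\mu\in\cL_n$, we can choose the chambers so that the right hand side vanishes.
\end{proof}

\begin{thm}\label{thm:weyl}
Let $W$ be a Weyl group and $U$ a section with projection $\pi$. Then
\[ \cP_n(W_U)=\cL_n\cap U^n=\pi(\cL_n). \]
\end{thm}

\begin{proof}
Lemmas \ref{lem:lift} and \ref{lem:unfold} give $\cP_n(W_U)\subset\cL_n\cap U^n\subset\pi(\cL_n)$.

We have $\pi(\De)\subset\De_U$. Indeed, let $\be$ be a simple root of $W_U$ and $y$ an interior point of $\De_U$. Then $\be$ is a positive multiple of $y-wy$ for some $w\in W$. Since $y$ is dominant, this vector is nonnegative on $\De$.

Because the $y_i$ lie in $U$, the inequality of Proposition \ref{prop:ineq} holds on $\pi(\cL_n)$. Therefore
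\[ \operatorname{dist}(\la,\pi(\cL_n))\geq\delta_U(\la)/\sqrt n \]
on a dense subset of $\{\delta_U>0\}$. By lower semicontinuity of $\delta_U$ this holds on all of $\De_U^n$. Thus $\delta_U$ vanishes on $\pi(\cL_n)$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Main Theorem \ref{main}]
Let $U$ be a section. By section \ref{sec:sections} we may regard $V$ as a section for a Weyl group, with cone $\cL_n$. Then $U$ is a section for this Weyl group as well, and the induced group is $W_U$ because the chamber is $\De_U$. Apply Theorem \ref{thm:weyl} to $V$ and to $U$. The projection to $U$ factors through the projection to $V$, so we obtain (ii), and with it one direction of (i).

Conversely, suppose that $\pi$ maps $\cP_n(W)$ into itself. Write $v^*=(-v)^+$. Observe that
\begin{equation}\label{eq:lidskii}
(a,b,0,\dots,0,c^*)\in\cP_n(W)\quad\Longrightarrow\quad c-a\in\conv(Wb)
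\end{equation}
for $a,b,c\in\De$. Indeed, for a folded polygon $x$ with these side lengths, $x(t)^+$ runs from $a$ to $c$ during the second side, with velocities in $Wb$.

For $v\in\De$ the tuple $(v,0,\dots,0,v^*)$ lies in $\cP_n(W)$. Hence $\pi(\De)\subset\De$, and (\ref{eq:lidskii}) gives $\pi(v^*)=(\pi v)^*$.

Now let $y\in U$, and choose $a\in\De$ with $a+y\in\De$. The flat triangle with vertices $0,a,a+y$ shows that $(a,y^+,0,\dots,0,(a+y)^*)\in\cP_n(W)$. Applying $\pi$ and then (\ref{eq:lidskii}), we find $y\in\conv(W\pi(y^+))$. Therefore
\[ |y|\leq|\pi(y^+)|\leq|y^+|=|y|. \]
So $y^+\in U$, and $U$ is a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Combine Example \ref{ex:blocks}(b) with Theorems \ref{thm:weyl} and \ref{thm:klm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:building}]
For a Weyl group, use Theorem \ref{thm:weyl} with $U=V$ and Theorem \ref{thm:klm}.

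Let $W$ be dihedral. By Lemma \ref{lem:fold} it remains to show that $\cP_n(W)\subset\cP_n(X)$. Both are closed convex cones, by Theorems \ref{thm:weyl}, \ref{thm:klm} and \ref{thm:rank2}. The first contains $(h,\dots,h)$ for a regular $h=h^*$: walk back and forth along a line, with one fold if $n$ is odd. So tuples of regular vectors are dense in it, and it suffices to treat these.

Suppose first that such a tuple $\la$ is a limit of tuples outside $\cP_n(W)$. Apply Proposition \ref{prop:count} to tuples tending to $\la$. The endpoints $\ga$ tend to $0$, by the distance estimate in the proof of Theorem \ref{thm:weyl}. For each of these paths, either there are no folds, or all folds are by one pair of roots $\pm\al$ orthogonal to $\ga$. In the second case the $\al$-component of the path is a folded polygon in rank one. Its side lengths satisfy the ordinary polygon inequalities, by Lemma \ref{lem:unfold}.

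Passing to a limit, we obtain in both cases a root $\al$ and vectors $\eta_i\in W\la_i$ with two properties: their components orthogonal to $\al$ add up to zero, and the numbers $|\ip{\al}{\eta_i}|$ satisfy the polygon inequalities. These numbers are then the side lengths of a polygon in an infinite tripod $T$. Since $X$ is thick, it contains a convex copy of $\R\times T$, made of three half-apartments on a wall parallel to $\al^\perp$. In it we find a polygon with side lengths $\la$.

For a general tuple $\la\in\cP_n(W)$ of regular vectors we use induction on $n$. The tuples
\[ ((1+s)\la_1,(1-s)\la_2,\la_3,\dots,\la_n),\qquad-1\leq s\leq1, \]
meet $\cP_n(W)$ in a segment containing $\la$. An end of this segment with $|s|<1$ lies in $\cP_n(X)$ by the case just treated. An end with $|s|=1$ has a zero side. By Theorem \ref{thm:weyl}, deleting this side leaves an element of $\cP_{n-1}(W)$, or a pair $(v,v^*)$ if $n=3$. So this end lies in $\cP_n(X)$ too. By convexity, $\la\in\cP_n(X)$.
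\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
For $K=SU(m)$ the cone $\cL_n$ is $\mathrm{Horn}_n(m)$. Combine Example \ref{ex:blocks}(a) with Theorems \ref{thm:weyl} and \ref{thm:building}.
\end{proof}

\end{document}
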